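\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\diff}{\partial}
\newcommand{\bdiff}{\bar{\partial}}
\newcommand{\I}{\mathrm{i}\mkern1mu}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Scalar curvature, first-order deformations and the failure of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\textsc{Abstract.} Scarpa introduced a system of moment map equations for a K\"ahler metric and a first-order deformation of the complex structure. He conjectured that it is solvable exactly when the manifold is K-stable with respect to the test configurations that deform in the given direction. We disprove the implication from existence to stability, which is a theorem for constant scalar curvature metrics. In every dimension at least three we construct solutions, with arbitrarily small deformation term, on toric manifolds that have a compatible test configuration of negative Donaldson-Futaki invariant. No uniform version of the conjecture can therefore hold. We also show that the horizontal sections used to complexify the system all vanish when the canonical bundle is ample, and that on hyperelliptic curves large deformation classes contain no invariant solution.
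\end{abstract}

\section{Introduction}

Let~$(X,L)$ be a polarized manifold of complex dimension~$n$. By work of Fujiki~\cite{Fujiki} and Donaldson~\cite{Don97}, the scalar curvature is a moment map for the action of Hamiltonian diffeomorphisms on a space~$\m{J}$ of complex structures. In~\cite{Scarpa}, Scarpa lifts this action to pairs of a complex structure and a first-order deformation, using a K\"ahler form built from a function~$k$ of one variable. The resulting equations involve a K\"ahler form~$\omega\in2\pi\mrm{c}_1(L)$ and a~$\bdiff$-closed form~$\alpha\in\m{A}^{0,1}(T^{1,0}X)$ that is symmetric with respect to~$\omega$. They are
\begin{equation}\label{eq:system}
\begin{cases}
\m{D}^*\alpha=0\\
s(\omega)-\hat{s}=\nu_k(\omega,\alpha).
\end{cases}
\end{equation}
Here~$\m{D}$ is the Lichnerowicz operator,~$\hat{s}$ is the average scalar curvature, and~$\nu_k$ is the first variation of~$\int_X\mrm{Tr}\,k(\bar{\alpha}\alpha)\,\omega^n/n!$. We recall the precise definition in Section~\ref{sec:deformations}. In~\cite{Scarpa} the function~$k$ is convex and non-decreasing. Positivity of the K\"ahler form along the zero section requires~$k'(0)>0$.

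The system is modelled on Hitchin's equations~\cite{Hitchin87}. It grew out of Donaldson's hyperk\"ahler reduction for curves~\cite{Don03} and its extension to higher dimensions by Scarpa and Stoppa~\cite{SS_hyperk}. A Higgs bundle solves Hitchin's equations when the slope inequalities hold for the subbundles preserved by the Higgs field, and one would like a similar criterion for~\eqref{eq:system}.

The form~$\alpha$ determines a first-order deformation of the pair~$(X,L)$, that is, a class~$\eta\in H^1(X,\m{E}_L)$, where~$\m{E}_L$ is the Atiyah extension of~$L$. A test configuration~$(\m{X},\m{L})\to\bb{C}$ is called \emph{compatible with}~$\eta$ if it has a~$\bb{C}^*$-equivariant first-order deformation, as a polarized family over~$\bb{C}$, that induces~$\eta$ on the general fibre.

\begin{conj}[{\cite[Conjecture~1.5]{Scarpa}}]\label{conj}
System~\eqref{eq:system} has a solution with~$\alpha\in\eta$ if and only if~$(X,L)$ is K-stable with respect to the test configurations compatible with~$\eta$.
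\end{conj}

For~$\eta=0$ this is the Yau-Tian-Donaldson conjecture for constant scalar curvature K\"ahler (cscK) metrics. In that case existence implies K-polystability~\cite{Don05,BDL}. Liu~\cite{Liu} has recently given a counterexample to the converse. The converse holds for uniform and completed forms of stability, by Boucksom-Jonsson~\cite{BJ}, Darvas-Zhang~\cite{DZ} and Trusiani~\cite{Trusiani}. It is natural to hope that the same adjustment gives a correct statement for every~$\eta$. Our main result, Theorem~\ref{thm:unstable}, shows that it does not: for~$\eta\neq0$ a solution does not even imply \emph{semi}stability.

The results of each section are as follows.

\paragraph*{The complexified system.} In~\cite{Scarpa} the form~$\alpha$ is first extended to a section~$\omega\mapsto\alpha(\omega)$ over the whole K\"ahler class, horizontal for a certain flat connection. Such a section is called a \emph{Higgs field}, and~\eqref{eq:system} is then viewed as an equation for~$\omega$ alone. It is asserted in~\cite[\S2.1]{Scarpa} that the extension always exists. However, parallel transport is a first-order equation with complex characteristics, and in Section~\ref{sec:higgs} we find that it is strongly obstructed.

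\begin{thm}\label{thm:higgs}
If~$K_X$ is ample, then in every K\"ahler class of~$X$ the only Higgs field is zero.
\end{thm}

The pair~$(X,K_X)$ is uniformly K-stable~\cite{BHJ}. So if a solution is required to come from a Higgs field, Conjecture~\ref{conj} fails on every canonically polarized manifold, for every~$\eta\neq0$. The equations~\eqref{eq:system} make sense without this requirement. From now on a \emph{solution} is any smooth pair~$(\omega,\alpha)$ satisfying them.

\paragraph*{Solutions and compatible test configurations.} Sections~\ref{sec:solutions} and~\ref{sec:stability} prove our main result. We write~$\bb{P}(V)=\mrm{Proj}\,\mrm{Sym}\,V$.

\begin{thm}\label{thm:unstable}
Let~$k$ be smooth near~$0$, with~$k'(0)>0$. For~$n\geq3$ consider the toric manifold
\[
X=\bb{P}\bigl(\m{O}\oplus\m{O}(2)\oplus\dots\oplus\m{O}(2n-2)\bigr)\longrightarrow\bb{P}^1,\qquad L_N=\m{O}_X(1)\otimes\m{O}_{\bb{P}^1}(2N).
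\]
For every large integer~$N$ there is a non-zero class~$\eta\in H^1(X,\m{E}_{L_N})$ with the following properties.
\begin{enumerate}
\item System~\eqref{eq:system} has a solution with~$\alpha\in\eta$ and~$\sup\abs{\alpha}^2=O(1/N)$.
\item There is a normal, ample test configuration~$(\m{X},\m{L})$ for~$(X,L_N)$ that is compatible with~$\eta$ and has~$\mrm{DF}(\m{X},\m{L})<0$.
\end{enumerate}
The test configuration deforms to all orders, over a one-parameter deformation of~$(X,L_N)$ tangent to~$\eta$. For~$n\geq5$ it can be chosen so that~$\m{X}\to\bb{C}$ is a holomorphic submersion.
\end{thm}

The conjecture is therefore not saved by assuming that~$\alpha$ is small, by using only smooth degenerations, or by asking for compatibility to higher order. Reversing the sign of~$\nu_k$ does not save it either, see Remark~\ref{rmk:sign}. The reason is that a subsheaf can deform along~$\eta$ without being preserved by the representative~$\alpha$ selected by the equations. For Higgs bundles on a curve there is no choice of representative.

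The solutions are found in an adiabatic limit, as in Hong's work on ruled manifolds~\cite{Hong}. The closest earlier example is the ruled surface over a hyperbolic curve in~\cite{SS_hyperk}. The test configurations are a variant of those of Ross and Thomas~\cite{RT}.

\paragraph*{The case of curves.} In Section~\ref{sec:curves} we turn to the implication from stability to existence. On a curve, let~$\norm{\eta}_T$ be the infimum of~$\sup\abs{\alpha}$ over all Beltrami forms representing the image of~$\eta$ in~$H^1(X,T^{1,0}X)$.

\begin{thm}\label{thm:curves}
Let~$k\colon[0,\infty)\to\bb{R}$ be smooth, convex, non-decreasing and non-constant, and define~$\lambda_*$ by~$2\lambda_*k'(\lambda_*)=1$. Let~$X$ be a hyperelliptic curve of genus at least~$2$, with involution~$\iota$, and let~$L=K_X$. If~$\eta$ is~$\iota$-invariant and~$\norm{\eta}_T^2\geq\lambda_*$, then~\eqref{eq:system} has no solution with~$\alpha\in\eta$ and~$\iota^*\omega=\omega$. In particular it does not have a unique solution.
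\end{thm}

Such classes exist, and the curve is uniformly K-stable. We leave two questions open. We do not exclude non-invariant solutions in Theorem~\ref{thm:curves}, and we do not know whether an example as in Theorem~\ref{thm:unstable} exists for~$n=2$.

\section{The complexified system}\label{sec:higgs}

\subsection{Compatible deformations}\label{sec:deformations}

We write~$\omega=\I g_{a\bar{b}}\,\dd z^a\wedge\dd\bar{z}^b$,~$\Delta=g^{a\bar{b}}\diff_a\diff_{\bar{b}}$ and~$s(\omega)=-\Delta\log\det g$. For a~$(0,1)$-form~$b$ we set~$b^\sharp=g^{a\bar{c}}b_{\bar{c}}\,\diff_a$, so that~$\m{D}\psi=\bdiff\bigl((\bdiff\psi)^\sharp\bigr)$ for a complex function~$\psi$. Let~$\m{Z}_\omega$ be the space of~$\bdiff$-closed forms~$\alpha\in\m{A}^{0,1}(T^{1,0}X)$ such that~$g_{a\bar{c}}\alpha^a_{\bar{b}}$ is symmetric in~$\bar{b},\bar{c}$. Applying the~$\bdiff$-Poincar\'e lemma twice shows that these are exactly the forms that are locally equal to~$\m{D}\psi$.

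The sheaf~$\m{E}_L$ consists of the holomorphic vector fields~$\xi$ on the total space of~$L^{-1}$ that are linear on the fibres. If~$\omega$ is the curvature of a metric on~$L$, the map~$\xi\mapsto\xi(\log\abs{\cdot}^2)$ identifies~$\m{E}_L$ with the sheaf~$\ker\m{D}$. When~$\alpha=\m{D}\psi_i$ on an open cover, the class of~$\alpha$ is that of the cocycle~$\psi_i-\psi_j$. This identifies~$H^1(X,\m{E}_L)$ with~$\m{Z}_\omega/\m{D}\,\m{C}^\infty(X,\bb{C})$. By the Fredholm alternative, each class has exactly one representative with~$\m{D}^*\alpha=0$.

A path~$\alpha_t\in\m{Z}_{\omega_t}$, where~$\dot{\omega}=\I\diff\bdiff\dot{\varphi}$, is \emph{horizontal} if
\begin{equation}\label{eq:horizontal}
\dot{\alpha}=\bdiff\bigl(\alpha(\diff\dot{\varphi})^\sharp\bigr).
\end{equation}
A Higgs field is a section~$\omega\mapsto\alpha(\omega)\in\m{Z}_\omega$ over the K\"ahler class that is smooth on finite-dimensional families and horizontal along every path.

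The endomorphism~$\bar{\alpha}\alpha$ is self-adjoint and non-negative. We define the real function~$\nu_k=\nu_k(\omega,\alpha)$ by requiring, for all real~$\dot{\varphi}$,
\begin{equation}\label{eq:nu}
\int_X\dot{\varphi}\,\nu_k\,\omega^n=\int_X\Bigl(\mrm{Tr}\,k(\bar{\alpha}\alpha)\,\Delta\dot{\varphi}+2\,\mrm{Re}\,\mrm{Tr}\bigl(k'(\bar{\alpha}\alpha)\bar{\alpha}\dot{\alpha}\bigr)\Bigr)\omega^n,
\end{equation}
with~$\dot{\alpha}$ given by~\eqref{eq:horizontal}. Along a horizontal path, the right-hand side is the derivative of~$\int_X\mrm{Tr}\,k(\bar{\alpha}\alpha)\,\omega^n$. So the second equation of~\eqref{eq:system} is the real moment map equation of~\cite{Scarpa}, in the variational form of~\cite[Theorem~3.2]{Scarpa}. Positive normalizing constants can be absorbed in~$k$. Adding a constant to~$k$ does not change~$\nu_k$, so we assume~$k(0)=0$.

\begin{lemma}\label{lem:variation}
If locally~$\alpha_t=\m{D}_{\omega_t}\psi_t$, and~$Y=(\bdiff\psi)^\sharp$, then
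\[
\dot{\alpha}-\bdiff\bigl(\alpha(\diff\dot{\varphi})^\sharp\bigr)=\m{D}\bigl(\dot{\psi}-Y(\dot{\varphi})\bigr).
\]
\end{lemma}
\begin{proof}
Differentiating~$g_{a\bar{b}}Y^a=\diff_{\bar{b}}\psi$ gives
\[
g_{a\bar{b}}\dot{Y}^a=\diff_{\bar{b}}\dot{\psi}-Y^c\diff_c\diff_{\bar{b}}\dot{\varphi}=\diff_{\bar{b}}\bigl(\dot{\psi}-Y(\dot{\varphi})\bigr)+\alpha^c_{\bar{b}}\,\diff_c\dot{\varphi}.
\]
Raise the index and apply~$\bdiff$.
\end{proof}

\subsection{Higgs fields are entire functions}

In a holomorphic chart write~$\omega=\I\diff\bdiff\Phi$, and set~$p_a=\diff_a\Phi$ and~$\nabla^a=g^{a\bar{b}}\diff_{\bar{b}}$. The forms~$\dd z^a,\dd p_a$ are a basis of the complexified cotangent space, and we have~$\nabla^az^b=0$ and~$\nabla^ap_b=\delta^a_b$. Hence the vector fields~$\nabla^a$ commute with each other. Along a path of metrics, the vector field
\[
D=\diff_t-(\diff_c\dot{\varphi})\nabla^c
\]
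annihilates all the~$z^a$ and~$p_a$, so it commutes with each~$\nabla^a$ as well. The functions~$(z,p)$ are coordinates on the complexification of~$X$ used by Semmes~\cite{Semmes} and Donaldson~\cite{Don02}.

For~$\alpha\in\m{Z}_\omega$, with local potential~$\psi$, define symmetric tensors
\[
\sigma_j^{a_1\dots a_j}=\nabla^{a_1}\cdots\nabla^{a_j}\psi,\qquad j\geq2.
\]
They are global sections of~$\mrm{Sym}^jT^{1,0}X$. Indeed~$\sigma_2$ is~$\alpha$ with its index raised, and~$\sigma_{j+1}$ is~$\bdiff\sigma_j$ with its index raised.

\begin{prop}\label{prop:entire}
If~$\alpha\in\m{Z}_\omega$ is the value at~$\omega$ of a Higgs field, then for each~$R>0$ there is~$C_R$ such that~$\sup_X\abs{\sigma_j}\leq C_R\,j!\,R^{-j}$ for all~$j\geq2$. If~$\alpha=0$, the Higgs field is zero.
\end{prop}
\begin{proof}
We have~$\alpha^a_{\bar{c}}=\sigma_2^{ab}g_{b\bar{c}}$ and~$\alpha(\diff\dot{\varphi})^\sharp=\sigma_2^{ab}(\diff_b\dot{\varphi})\diff_a$. Substituting in~\eqref{eq:horizontal} gives~$\dot{\sigma}_2^{ab}=(\diff_c\dot{\varphi})\nabla^b\sigma_2^{ac}$. As~$\sigma_3$ is symmetric, this says~$D\sigma_2=0$. Since~$D$ commutes with the~$\nabla^a$, for all~$j\geq2$ we get
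\begin{equation}\label{eq:transport}
\dot{\sigma}_j=\sigma_{j+1}(\diff\dot{\varphi}).
\end{equation}

Let~$\m{H}$ be the convex set of K\"ahler potentials relative to~$\omega$, and fix~$x\in X$. We claim that the map~$\varphi\mapsto\diff\varphi(x)$ sends~$\m{H}$ onto~$(T^{1,0}_xX)^*$. Take coordinates centred at~$x$ and a cutoff function~$\chi$ equal to~$1$ near~$x$. For a fixed small~$\varepsilon$, the function
\[
\varepsilon\chi\log\bigl(\abs{z-z_0}^2+\abs{z_0}^2\bigr)
\]
lies in~$\m{H}$ for all small~$z_0\neq0$. Its~$(1,0)$-differential at~$x$ is~$-\varepsilon\bar{z}_0/2\abs{z_0}^2$, which is arbitrarily large in any direction. The claim follows by convexity.

The fibres of this map are convex. By~\eqref{eq:transport}, the value of~$\sigma_j$ at~$x$ for the metric~$\omega+\I\diff\bdiff\varphi$ is constant on them, so it is a function~$\Sigma_j(x,\diff\varphi(x))$. These functions are smooth on the total space of~$(T^{1,0}X)^*$. To see this, note that near any point that space is parametrized by~$(x,c)\mapsto(x,\diff\varphi_c(x))$, where~$\varphi_c=\varphi_0+\chi\,\mrm{Re}\sum_a c_az^a$ for a suitable~$\varphi_0\in\m{H}$.

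Using~\eqref{eq:transport} again, the differential of~$\Sigma_j(x,\cdot)$ is the complex-linear map~$\Sigma_{j+1}(x,\cdot)$. So~$\Sigma_2(x,\cdot)$ is entire, and its derivatives at the origin are the~$\sigma_j(x)$. It is bounded on every ball, uniformly in~$x$, and Cauchy's inequalities give the estimate. If~$\alpha=0$, all the~$\sigma_j$ vanish and hence so does~$\Sigma_2$.
\end{proof}

\subsection{Manifolds with ample canonical bundle}

\begin{proof}[Proof of Theorem~\ref{thm:higgs}]
By Yau's theorem~\cite{Yau}, the K\"ahler class contains a metric~$\omega$ with~$\mrm{Ric}(\omega)\leq-\delta\omega$ for some~$\delta>0$. Suppose that a Higgs field is non-zero. By Proposition~\ref{prop:entire} it is non-zero at~$\omega$.

Let~$\nabla'$ be the~$(1,0)$-part of the Levi-Civita connection. For a section~$\sigma$ of~$\mrm{Sym}^jT^{1,0}X$, the Bochner formula reads
\[
\norm{\nabla'\sigma}^2-\norm{\bdiff\sigma}^2=\langle\mrm{Ric}\cdot\sigma,\sigma\rangle,
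\]
where the norms are in~$L^2$ and~$\mrm{Ric}$ acts as a derivation. Hence
\begin{equation}\label{eq:bochner}
\norm{\sigma_{j+1}}^2\geq\norm{\nabla'\sigma_j}^2+j\delta\norm{\sigma_j}^2.
\end{equation}
In particular all the~$\sigma_j$ are non-zero. Put~$r_j=\norm{\sigma_{j+1}}^2/\norm{\sigma_j}^2$, so that~$r_2\geq2\delta$.

Let~$(e_a)$ be a unitary frame and~$\tau$ a symmetric tensor of degree~$j-1$. Then, pointwise,
\[
\sum_a\abs{\mrm{Sym}(e_a\otimes\tau)}^2=\frac{n\abs{\tau}^2+(j-1)\abs{\tau}^2}{j}.
\]
For~$j\geq3$, integration by parts and the Cauchy-Schwarz inequality therefore give
\[
\norm{\sigma_j}^2=-\sum_a\bigl\langle\nabla'_a\sigma_j,\mrm{Sym}(e_a\otimes\sigma_{j-1})\bigr\rangle\leq\Bigl(\frac{j+n-1}{j}\Bigr)^{1/2}\norm{\nabla'\sigma_j}\,\norm{\sigma_{j-1}}.
\]
Combining this with~\eqref{eq:bochner}, we find
\[
r_j\geq j\delta+\frac{j}{j+n-1}\,r_{j-1}.
\]
Let~$c=\delta/(n+1)$. We have~$r_2\geq4c$. Moreover
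\[
j^2-\frac{j(j-1)^2}{j+n-1}=j\,\frac{(n+1)j-1}{j+n-1}\leq(n+1)j,
\]
so by induction~$r_j\geq cj^2$ for all~$j\geq2$. Thus~$\norm{\sigma_j}\geq c^{(j-2)/2}(j-1)!\,\norm{\sigma_2}$. This contradicts Proposition~\ref{prop:entire} as soon as~$R>c^{-1/2}$.
\end{proof}

\section{Solutions on projective bundles}\label{sec:solutions}

Let~$B$ be a compact curve of genus~$\gamma\neq1$, with a metric~$\omega_B=\I h\,\dd w\wedge\dd\bar{w}$ such that~$\mrm{Ric}(\omega_B)=\kappa\,\omega_B$, where~$\kappa=\pm1$. For~$m\geq1$ set
\[
V=\bigoplus_{j=0}^mK_B^{-j},\qquad X=\bb{P}(V),\qquad L_N=\m{O}_X(1)\otimes K_B^{-\kappa N}.
\]
Then~$n=m+1$, and for~$B=\bb{P}^1$ this is the polarized manifold of Theorem~\ref{thm:unstable}.

\subsection{Invariant metrics and deformations}\label{sec:invariant}

A local coordinate~$w$ on~$B$ gives a frame~$x_j=(\diff_w)^j$ of~$V$. We use the~$x_j$ as homogeneous coordinates on the fibre~$Z=\bb{P}^m$. The circle~$T$ acts on~$Z$, and fibrewise on~$X$, with weight~$j$ on~$x_j$. Consider the vector fields
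\[
\zeta=\sum_{j=0}^mj\,x_j\frac{\diff}{\diff x_j},\qquad\xi=\sum_{j=1}^mx_{j-1}\frac{\diff}{\diff x_j}.
\]
Under a change of coordinate on~$B$, the field~$\xi$ is multiplied by the same factor as~$\dd w$. So~$\dd w\mapsto\xi$ defines a map of sheaves~$K_B\to\mrm{End}\,V$. We define~$\eta\in H^1(X,\m{E}_{L_N})$ as the image of the non-zero class~$[h\,\dd\bar{w}\otimes\dd w]\in H^1(B,K_B)$.

We call a tensor on~$X$ \emph{invariant} if it is preserved by the natural lifts of all local holomorphic isometries of~$B$. These isometries are transitive on~$B$, and the rotations about a point act on the fibre over it as~$T$ does. Invariant functions on~$X$ thus correspond to~$T$-invariant functions on~$Z$, evaluated at the point~$(h^{-j/2}x_j)_j$. In particular, every invariant function is also~$T$-invariant.

Let~$\phi$ be a~$T$-invariant function on~$\bb{C}^{m+1}\setminus\{0\}$ such that~$\phi(cx)=\phi(x)+\log\abs{c}^2$ and~$\omega_Z=\I\diff\bdiff\phi$ is a K\"ahler form on~$Z$. Set
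\[
\Phi=\phi\bigl((h^{-j/2}x_j)_j\bigr),\qquad\omega=\I\diff\bdiff\Phi+N\omega_B,\qquad\mu=\zeta(\Phi),\qquad u=\xi(\Phi).
\]
The function~$\mu$ is a moment map for~$T$, with values in~$[0,m]$. Both~$\mu$ and~$u$ depend on~$w$ only through~$h$. We will compute along the fibre~$\{w=0\}$, in a coordinate with~$h=1-\kappa\abs{w}^2+O(\abs{w}^3)$. There we have
\begin{equation}\label{eq:metric}
\omega=\omega_Z+v\,\omega_B,\qquad v=N+\kappa\mu.
\end{equation}
So for~$N>m$ the form~$\omega$ is an invariant K\"ahler form in~$2\pi\mrm{c}_1(L_N)$. Since~$\xi$ is vertical and holomorphic,~$(\bdiff u)^\sharp=\xi$.

The~$(0,1)$-form~$b=u\,h\,\dd\bar{w}$ is globally defined on~$X$. We set
\begin{equation}\label{eq:alpha}
\alpha_\phi=h\,\dd\bar{w}\otimes\xi+\bdiff\bigl(b^\sharp\bigr).
\end{equation}

\begin{prop}\label{prop:alpha}
The form~$\alpha_\phi$ has the following properties.
\begin{enumerate}
\item It lies in~$\m{Z}_\omega$ and represents~$\eta$.
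\item It satisfies~$\m{D}^*\alpha_\phi=0$.
\item It is horizontal along every path of potentials~$\phi$.
\item Two eigenvalues of~$\bar{\alpha}_\phi\alpha_\phi$ are equal to
\begin{equation}\label{eq:lambda}
\lambda=v\,\bigl\lvert\bdiff_Z(u/v)\bigr\rvert^2_{\omega_Z},
\end{equation}
and the others vanish.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a local function~$\rho$ on~$B$ with~$\diff_{\bar{w}}\rho=h$. Then~$(\bdiff(\rho u))^\sharp=b^\sharp+\rho\,\xi$, so that~$\alpha_\phi=\m{D}(\rho u)$ locally. The differences of the local forms~$\rho\,\dd w$ are a \v{C}ech cocycle for~$[h\,\dd\bar{w}\otimes\dd w]$. Hence the differences of the functions~$\rho u$ are a cocycle for~$\eta$. This proves~(1).

The form~$\alpha_\phi$ is invariant, and the fibrewise action of~$T$ preserves~$\omega$ and multiplies~$\alpha_\phi$ by a non-trivial character. So~$\m{D}^*\alpha_\phi$ is an invariant function on which~$T$ acts by a non-trivial character. As invariant functions are~$T$-invariant, it vanishes. This proves~(2).

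Let~$e$ be the lift of~$\diff_w$ orthogonal to the fibres. Then~$\abs{e}^2=vh$, so~$b^\sharp=(u/v)\,e$. Along~$\{w=0\}$ we have~$e=\diff_w$, which shows that~$e$ annihilates invariant functions. We apply Lemma~\ref{lem:variation} with~$\psi=\rho u$ and~$\dot{\varphi}=\dot{\Phi}$. We get
\[
\dot{\psi}-Y(\dot{\varphi})=\rho\,\xi(\dot{\Phi})-\rho\,\xi(\dot{\Phi})-(u/v)\,e(\dot{\Phi})=0,
\]
which is~(3).

The field~$e-\diff_w$ is vertical and vanishes along~$\{w=0\}$, and~$\diff_{\bar{w}}(u/v)=0$ there. So along this fibre
\[
\alpha_\phi=\dd\bar{w}\otimes W+\bdiff_Z(u/v)\otimes\diff_w
\]
for some vertical vector~$W$. By~\eqref{eq:metric} and the symmetry of~$\alpha_\phi$, we must have~$W=v\,(\bdiff_Z(u/v))^\sharp$. Thus~$\alpha_\phi(\diff_{\bar{w}})=W$ and~$\alpha_\phi(\bar{W})=\lambda\,\diff_w$, while~$\alpha_\phi$ vanishes on the vectors orthogonal to~$\diff_{\bar{w}}$ and~$\bar{W}$. This gives~(4).
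\end{proof}

\subsection{The adiabatic limit}

It remains to solve the second equation of~\eqref{eq:system}. Put~$\varepsilon=1/N$ and~$\hat{v}=1+\varepsilon\kappa\mu$, so that~$v=N\hat{v}$. On invariant functions, integration against~$\omega^n$ is a constant multiple of integration over~$Z$ against~$\hat{v}\,\omega_Z^m$. By Lemma~\ref{lem:scalar},
\begin{equation}\label{eq:scalar}
s(\omega)=s(\omega_Z)+\varepsilon\kappa\,\frac{1-2\Delta_Z\mu}{\hat{v}}.
\end{equation}

The function~$\nu_k(\omega,\alpha_\phi)$ is invariant, so it is determined by~\eqref{eq:nu} for invariant~$\dot{\varphi}$. By Proposition~\ref{prop:alpha}, it is the gradient in~$L^2(\hat{v}\,\omega_Z^m)$ of the functional
\[
\phi\longmapsto\int_Z2k\Bigl(\varepsilon\,\hat{v}\,\bigl\lvert\bdiff_Z(u/\hat{v})\bigr\rvert^2\Bigr)\hat{v}\,\omega_Z^m.
\]
Extend~$k$ smoothly to negative arguments. The integrand is then~$\varepsilon$ times a smooth function of~$\varepsilon$ and of the~$2$-jet of~$\phi$. Hence~$\nu_k=\varepsilon\,Q_\varepsilon(\phi)$, where~$Q_\varepsilon$ is a differential operator of order at most four that depends smoothly on a real parameter~$\varepsilon$ near~$0$. Since~$\abs{\bdiff_Zu}=\abs{\xi}$, the operator~$Q_0$ is the gradient of
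\begin{equation}\label{eq:limit}
2k'(0)\int_Z\abs{\xi}^2_{\omega_Z}\,\omega_Z^m.
\end{equation}

\begin{prop}\label{prop:existence}
If~$\kappa\,k'(0)>0$, then for all large~$N$ there is a smooth potential~$\phi$ such that~$(\omega,\alpha_\phi)$ solves~\eqref{eq:system}. As~$N\to\infty$, these potentials converge in~$\m{C}^4$ to a Fubini-Study potential.
\end{prop}
\begin{proof}
Let~$P(\varepsilon,\phi)$ be the function~$s(\omega)-\nu_k$ on~$Z$, minus its average with respect to~$\hat{v}\,\omega_Z^m$. The average of~$\nu_k$ is zero, so the equation to solve is~$P(\varepsilon,\phi)=0$. Fix~$0<a<1$. Then~$P$ is a smooth map from a neighbourhood of~$\varepsilon=0$ and~$T$-invariant~$\m{C}^{4,a}$ potentials to~$T$-invariant~$\m{C}^{0,a}$ functions. At~$\varepsilon=0$ it is the cscK operator of~$Z$, and it vanishes at the potentials
\[
\phi_t=\log\sum_j\mrm{e}^{t_j}\abs{x_j}^2,\qquad t\in\bb{R}^{m+1},\quad\sum_jt_j=0.
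\]
Its linearization at~$\phi_t$ is~$-\m{D}^*\m{D}$. The weights of~$T$ are distinct, so the~$T$-invariant kernel is spanned by the functions
\[
\tau_j=\frac{\mrm{e}^{t_j}\abs{x_j}^2}{\sum_i\mrm{e}^{t_i}\abs{x_i}^2}.
\]

\smallskip\noindent\textit{The reduced equation.}\quad Write~$\langle\,\cdot\,\rangle_t$ for the average over~$Z$ with respect to the metric of~$\phi_t$. A tangent vector~$\dot{t}$, with~$\sum_j\dot{t}_j=0$, gives a kernel element~$\dot{\phi}=\sum_j\dot{t}_j\tau_j$ of average zero. By~\eqref{eq:scalar},
\[
\bigl\langle\diff_\varepsilon P(0,\phi_t)\,\dot{\phi}\bigr\rangle_t=-2\kappa\bigl\langle\dot{\phi}\,\Delta_Z\mu\bigr\rangle_t-\bigl\langle\dot{\phi}\,Q_0(\phi_t)\bigr\rangle_t.
\]
Set~$r_j=t_j-t_{j-1}$ for~$1\leq j\leq m$. Summation by parts gives
\[
\sum_{j=0}^m(2j-m)\,t_j=\sum_{j=1}^mj(m+1-j)\,r_j.
\]
By~\eqref{eq:limit} and Lemma~\ref{lem:FS}, we obtain
\begin{equation}\label{eq:reduced}
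\bigl\langle\diff_\varepsilon P(0,\phi_t)\,\dot{\phi}\bigr\rangle_t=-\dd\Psi_t(\dot{t}),\qquad\Psi(t)=\frac{1}{m+2}\sum_{j=1}^m\Bigl(2k'(0)\,\mrm{e}^{r_j}-\kappa\,j(m+1-j)\,r_j\Bigr).
\end{equation}
The~$r_j$ are coordinates on the space of parameters~$t$. Since~$\kappa\,k'(0)>0$, the function~$\Psi$ has a unique critical point~$t^*$, and it is non-degenerate. It is given by
\[
\mrm{e}^{r_j}=\frac{j(m+1-j)}{2\abs{k'(0)}}.
\]

\smallskip\noindent\textit{Perturbation.}\quad Let~$\Pi$ be the~$L^2$-projection onto the orthogonal complement of the kernel at~$t^*$. By the implicit function theorem, for~$(\varepsilon,t)$ near~$(0,t^*)$ there is a unique small~$\varphi(\varepsilon,t)$ in this complement such that
\[
\Pi\,P\bigl(\varepsilon,\phi_t+\varphi(\varepsilon,t)\bigr)=0.
\]
It is smooth in~$(\varepsilon,t)$, and~$\varphi(0,t)=0$.

The function~$p(\varepsilon,t)=P(\varepsilon,\phi_t+\varphi(\varepsilon,t))$ lies in the kernel at~$t^*$ and has weighted average zero. For~$(\varepsilon,t)$ near~$(0,t^*)$, it therefore vanishes as soon as the linear form
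\[
\Theta(\varepsilon,t)\colon\dot{t}\longmapsto\bigl\langle p(\varepsilon,t)\,\dot{\phi}\bigr\rangle_t
\]
vanishes. We have~$\Theta(0,t)=0$, so~$\Theta/\varepsilon$ extends smoothly to~$\varepsilon=0$. The term~$\m{D}^*\m{D}(\diff_\varepsilon\varphi)$ is orthogonal to~$\dot{\phi}$, so by~\eqref{eq:reduced} the value of this extension at~$(0,t)$ is~$-\dd\Psi_t$. A second application of the implicit function theorem gives a curve~$t(\varepsilon)$ through~$t^*$ along which~$p=0$.

For small~$\varepsilon$ the equation is elliptic at the resulting potential, because this holds at~$\varepsilon=0$. The solution is then smooth by Schauder theory.
\end{proof}

\begin{rmk}
For the Hermitian metric defined by~$t^*$, a multiple of~$\xi$ and its adjoint generate a principal~$\mathfrak{sl}_2$ in~$\mathfrak{sl}_{m+1}$. This is the algebra behind Hitchin's section in~\cite{Hitchin92}.
\end{rmk}

\section{Compatible test configurations}\label{sec:stability}

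\subsection{Degenerations defined by a subsheaf}

Let~$S$ be a line bundle on~$B$, and let~$\sigma\colon S\to V$ be a non-zero map with at most simple zeros. We regard~$\sigma$ as a linear form on the fibres of~$X$. Let~$y$ be the homogeneous coordinate on~$\bb{P}(S\oplus V)$ corresponding to~$S$, and set
\begin{equation}\label{eq:testconfig}
\m{X}=\{t\,y=\sigma\}\subset\bb{P}(S\oplus V)\times\bb{C},\qquad\m{L}=\m{O}(1)\otimes K_B^{-\kappa N}.
\end{equation}
The group~$\bb{C}^*$ acts on~$t$ and~$y$ with opposite weights. The fibres over~$t\neq0$ are copies of~$(X,L_N)$, and all fibres are divisors in~$\bb{P}(S\oplus V)$. For large~$N$ this is an ample test configuration.

The singular locus of~$\m{X}$ is the set where~$t=y=0$ and the reduced divisor~$\{\sigma=0\}\subset X$ is singular. It has codimension at least three, so the hypersurface~$\m{X}$ is normal. If~$\sigma$ has no zeros, then~$\m{X}\to\bb{C}$ is a submersion, with central fibre~$\bb{P}(S\oplus V/S)$.

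The next computation is well known when~$S$ is a subbundle, see~\cite{RT}.

\begin{lemma}\label{lem:DF}
If~$\deg S>\deg V/(m+1)$ and~$N$ is large, then~$\mrm{DF}(\m{X},\m{L})<0$.
\end{lemma}
\begin{proof}
Let~$V'$ and~$S'$ be the twists of~$V$ and~$S$ by~$K_B^{-\kappa N}$. Write~$d=\deg V'/(m+1)$ and~$d_S=\deg S'$, so that~$d_S>d$. As~$y=\sigma/t$, the filtration induced by~\eqref{eq:testconfig} on~$H^0(X,L_N^r)=H^0(B,\mrm{Sym}^rV')$ is
\[
F^\ell=\sigma^\ell\cdot H^0\bigl(B,S'^{\,\ell}\otimes\mrm{Sym}^{r-\ell}V'\bigr),\qquad0\leq\ell\leq r.
\]
For large~$N$ and every~$r\geq1$, these bundles have no higher cohomology. Hence
\[
\dim F^\ell=\binom{r-\ell+m}{m}\bigl(rd+1-\gamma+\ell(d_S-d)\bigr).
\]
The total weight is~$w_r=\sum_{\ell\geq1}\dim F^\ell$. We have
\[
\sum_{\ell=1}^r\binom{r-\ell+m}{m}=\binom{r+m}{m+1},\qquad\sum_{\ell=1}^r\ell\binom{r-\ell+m}{m}=\binom{r+m+1}{m+2},
\]
and therefore
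\[
\frac{w_r}{r\dim F^0}=\frac{1}{m+1}+\frac{d_S-d}{(m+1)(m+2)}\cdot\frac{r+m+1}{rd+1-\gamma}.
\]
With the conventions of~\cite{BHJ}, the Donaldson-Futaki invariant is~$-2$ times the coefficient of~$1/r$ in this expression. So
\[
\mrm{DF}(\m{X},\m{L})=-\frac{2\,(d_S-d)\bigl((m+1)d+\gamma-1\bigr)}{(m+1)(m+2)\,d^2}<0.\qedhere
\]
\end{proof}

\subsection{Deforming the subsheaf}

We now take~$B=\bb{P}^1$, with affine coordinate~$w$. It is convenient to order the frame by decreasing degree, so we set~$e_i=x_{m-i}$. Then
\[
V=\bigoplus_{i=0}^m\m{O}(2m-2i)\,e_i,\qquad\xi(e_i)=e_{i+1},\qquad\frac{\deg V}{m+1}=m.
\]
In these frames, the sections of~$\m{O}(j)$ over~$U_\infty=\bb{P}^1\setminus\{0\}$ are the Laurent polynomials in~$w$ of degree at most~$j$. The group~$H^1(K_{\bb{P}^1})$ is generated by the cocycle~$\dd w/w$ on~$\bb{C}\cap U_\infty$. So, up to a non-zero constant,~$\eta$ is represented by the cocycle~$\Gamma=w^{-1}\xi$.

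The summand~$\m{O}(2m)\,e_0$ does not deform along~$\eta$, because of the pole of~$\Gamma(e_0)=w^{-1}e_1$. The idea is to cancel this pole by passing to a subsheaf of slightly smaller degree.

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Here~$m=n-1\geq2$ and~$\kappa=1$. Part~(1) follows from Propositions~\ref{prop:alpha} and~\ref{prop:existence}, with the bound on~$\alpha$ coming from~\eqref{eq:lambda}. The solution has~$\alpha\neq0$ and~$\m{D}^*\alpha=0$, so~$\eta\neq0$.

For part~(2) we make the following choices:
\[
\begin{array}{lll}
S=\m{O}(2m-1),&\quad\sigma=w\,e_0&\qquad\text{if }m=2,3,\\[2pt]
S=\m{O}(2m-3),&\quad\sigma=w^3e_0+e_1&\qquad\text{if }m\geq4.
\end{array}
\]
In the first case~$\sigma$ has one simple zero. In the second it has no zeros, as the first component does not vanish at~$\infty$ and the second does not vanish on~$\bb{C}$. In both cases~$\deg S>m$. By Lemma~\ref{lem:DF}, the test configuration~\eqref{eq:testconfig} has negative Donaldson-Futaki invariant.

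It remains to deform it. Let~$\Gamma_1$ be the endomorphism that sends~$e_1$ to~$w^{-1}e_2$ and annihilates the other~$e_i$. Note that~$\Gamma_1^2=0$. For~$\tau\in\bb{C}$ set
\[
g_\tau=\bigl(1+\tau(\Gamma-\Gamma_1)\bigr)(1+\tau\Gamma_1)=1+\tau\Gamma+O(\tau^2).
\]
This is a unipotent automorphism of~$V$ over~$\bb{C}\cap U_\infty$. Let~$V_\tau$ be the bundle whose sections are pairs~$(\sigma_0,\sigma_\infty)$ of sections of~$V$, over~$\bb{C}$ and~$U_\infty$ respectively, with~$\sigma_0=g_\tau\sigma_\infty$. The Kodaira-Spencer class at~$\tau=0$ of the polarized family~$\bigl(\bb{P}(V_\tau),\m{O}(1)\otimes\m{O}_{\bb{P}^1}(2N)\bigr)$ is a non-zero multiple of~$\eta$.

Define
\[
\sigma_\infty=(1-\tau\Gamma_1)\,\sigma,\qquad\sigma_0=g_\tau\sigma_\infty=\sigma+\tau(\Gamma-\Gamma_1)\,\sigma.
\]
In the first case these are
\[
\sigma_\infty=w\,e_0,\qquad\sigma_0=w\,e_0+\tau e_1.
\]
In the second case they are
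\[
\sigma_\infty=w^3e_0+e_1-\tau w^{-1}e_2,\qquad\sigma_0=w^3e_0+e_1+\tau w^2e_1.
\]
In both cases~$\sigma_0$ is holomorphic on~$\bb{C}$. Also~$\sigma_\infty$ is a holomorphic section of~$V\otimes S^{-1}$ on~$U_\infty$: in the second case, the~$e_2$-component of this bundle is~$\m{O}(-1)$. We obtain non-zero maps~$\sigma_\tau\colon S\to V_\tau$ that depend holomorphically on~$\tau$ and reduce to~$\sigma$ at~$\tau=0$.

The hypersurfaces
\[
\m{X}_\tau=\{t\,y=\sigma_\tau\}\subset\bb{P}(S\oplus V_\tau)\times\bb{C}
\]
form a polarized,~$\bb{C}^*$-equivariant family that is flat over the~$(t,\tau)$-plane. Its fibre over~$(t,\tau)$ is~$\bb{P}(V_\tau)$ when~$t\neq0$, and it restricts to~$(\m{X},\m{L})$ on~$\tau=0$. After rescaling~$\tau$, its first-order truncation is a deformation of~$(\m{X},\m{L})$ that induces~$\eta$ on the general fibre. So~$(\m{X},\m{L})$ is compatible with~$\eta$.
\end{proof}

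The fibrewise~$\bb{C}^*$-action on~$X$ rescales~$\eta$. Hence the theorem also holds for all non-zero multiples of~$\eta$, however small.

\begin{rmk}\label{rmk:sign}
The moment map in~\cite{Scarpa} corresponds to the complex structure of the tangent bundle of~$\m{J}$. Using that of the cotangent bundle reverses the sign of~$\nu_k$, and this is the sign of the hyperk\"ahler system of~\cite{SS_hyperk}. It amounts to taking~$k'(0)<0$. Conjecture~\ref{conj} then fails in every dimension~$n\geq2$.

Indeed, take~$\gamma\geq2$, so that~$\kappa=-1$ and Proposition~\ref{prop:existence} again gives solutions. The summand~$S=\m{O}_B\,x_0$ of~$V$ has degree~$0>\deg V/(m+1)$. Since~$\xi(x_0)=0$, it stays holomorphic for the operators~$\bdiff+\tau\,h\,\dd\bar{w}\otimes\xi$ on~$V$. So~\eqref{eq:testconfig} is compatible with~$\eta$, and it is destabilizing by Lemma~\ref{lem:DF}.
\end{rmk}

\section{The case of curves}\label{sec:curves}

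Let~$X$ be a curve of genus at least~$2$, so that~$\hat{s}<0$, and let~$k$ be as in Theorem~\ref{thm:curves}. The function~$2\lambda k'(\lambda)$ is unbounded, and strictly increasing where it is positive, so~$\lambda_*$ is well defined. In a local coordinate write
\[
\omega=\I g\,\dd z\wedge\dd\bar{z},\qquad\alpha=A\,\dd\bar{z}\otimes\diff_z,\qquad q=g\bar{A},\qquad\lambda=\abs{A}^2.
\]
Then~$q\,\dd z^2$ is a smooth quadratic differential, and~$\m{D}^*\alpha=g^{-1}\diff_z(g^{-1}\diff_z\bar{q})$. So the first equation of~\eqref{eq:system} says that the~$(1,0)$-form
\[
\beta=g^{-1}(\diff_{\bar{z}}q)\,\dd z
\]
is holomorphic. When~$\beta=0$ the second equation becomes a Gauss-type equation, as in~\cite{Don03,SS_curve}, and the maximum principle applies to it.

\begin{prop}\label{prop:bound}
If~$(\omega,\alpha)$ solves~\eqref{eq:system} and~$\beta=0$, then~$\lambda<\lambda_*$ everywhere.
\end{prop}
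\begin{proof}
Equation~\eqref{eq:horizontal} reads~$\dot{A}=\diff_{\bar{z}}(g^{-1}A\,\diff_z\dot{\varphi})$. As~$q$ is holomorphic, two integrations by parts give
\[
\int_Xk'(\lambda)\,\bar{A}\dot{A}\,\omega=-\int_X\lambda k''(\lambda)\,g^{-1}\,\diff_{\bar{z}}\lambda\,\diff_z\dot{\varphi}\;\omega=\int_X\dot{\varphi}\,\Delta\bigl(\lambda k'(\lambda)-k(\lambda)\bigr)\,\omega.
\]
By~\eqref{eq:nu}, we get~$\nu_k=\Delta\theta(\lambda)$, where~$\theta=2\lambda k'-k$.

Away from the zeros of~$q$ we have~$\log\lambda=\log\abs{q}^2-2\log g$, and so~$\Delta\log\lambda=2s(\omega)$. The second equation of~\eqref{eq:system} becomes
\[
\Delta\bigl(\log\lambda-2\theta(\lambda)\bigr)=2\hat{s}<0.
\]
We may assume that~$q\neq0$. At a maximum point of~$\lambda$ we have~$\dd\lambda=0$ and~$\Delta\lambda\leq0$, and the left-hand side equals~$(\lambda^{-1}-2\theta'(\lambda))\Delta\lambda$. Hence~$2\lambda\theta'(\lambda)<1$ at this point. Since~$\theta'=k'+2\lambda k''\geq k'$, it follows that~$\max\lambda<\lambda_*$.
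\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Suppose that~$(\omega,\alpha)$ is a solution with~$\alpha\in\eta$ and~$\iota^*\omega=\omega$. Both~$\alpha$ and~$\iota^*\alpha$ represent~$\eta$ and lie in the kernel of~$\m{D}^*$, so they are equal. Then~$\beta$ is an~$\iota$-invariant holomorphic~$1$-form. As~$X/\iota=\bb{P}^1$, it vanishes. Proposition~\ref{prop:bound} gives~$\norm{\eta}_T^2\leq\max\lambda<\lambda_*$, a contradiction. A unique solution in the class~$\eta$ would be~$\iota$-invariant, and this proves the last statement.
\end{proof}

There are many classes to which the theorem applies. The map~$H^1(X,\m{E}_L)\to H^1(X,T^{1,0}X)$ is surjective and~$\iota$-equivariant. If~$X$ has genus~$\gamma$, the invariant part of the target has dimension~$2\gamma-1$, and~$\norm{\cdot}_T$ is a norm on it.

\appendix
\section{K\"ahler geometry of the fibration}

We collect the computations used in Section~\ref{sec:solutions}, with the notation of that section. The first is a special case of the standard formula for the generalized Calabi ansatz, see for example~\cite{ACGT}.

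\begin{lemma}\label{lem:scalar}
The scalar curvature of~\eqref{eq:metric} is~$s(\omega_Z)+\kappa(1-2\Delta_Z\mu)/v$.
\end{lemma}
\begin{proof}
Let~$\ell=\log h$, so that~$\ell=-\kappa\abs{w}^2+O(\abs{w}^3)$. The metric on the fibre over~$w$ is the pullback of~$\omega_Z$ by the time-$\ell$ flow of~$-\frac{1}{2}(\zeta+\bar{\zeta})$. Since~$\zeta=(\bdiff\mu)^\sharp$ on~$Z$, its divergence is~$\Delta_Z\mu$. The vector~$e$ is orthogonal to the fibres and~$\abs{e}^2=vh$, so
\[
\log\det g=\log v+\ell+\log\det g_Z-\ell\,\Delta_Z\mu+O(\ell^2).
\]
For an invariant function~$\chi$ we have~$\diff_w\diff_{\bar{w}}\chi=\kappa\,\zeta(\chi)$ at~$w=0$. Also~$\zeta(v)=\kappa\abs{\diff_Z\mu}^2$. The horizontal part of the trace of the Ricci form is therefore
\[
\frac{\kappa(1-\Delta_Z\mu)}{v}-\frac{\abs{\diff_Z\mu}^2}{v^2}.
\]
The vertical part is
\[
s(\omega_Z)-\Delta_Z\log v=s(\omega_Z)-\frac{\kappa\,\Delta_Z\mu}{v}+\frac{\abs{\diff_Z\mu}^2}{v^2}.
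\]
Adding the two gives the formula.
\end{proof}

\begin{lemma}\label{lem:FS}
For the Fubini-Study potential~$\phi_t$ we have
\[
-2\bigl\langle\tau_j\,\Delta_Z\mu\bigr\rangle_t=\frac{2j-m}{m+2},\qquad\bigl\langle\abs{\xi}^2\bigr\rangle_t=\frac{1}{m+2}\sum_{j=1}^m\mrm{e}^{t_j-t_{j-1}}.
\]
\end{lemma}
\begin{proof}
The vector~$(\tau_0,\dots,\tau_m)$ is uniformly distributed on the standard simplex, so
\[
\langle\tau_j\rangle_t=\frac{1}{m+1},\qquad\langle\tau_i\tau_j\rangle_t=\frac{1+\delta_{ij}}{(m+1)(m+2)}.
\]
We have~$\mu=\sum_jj\tau_j$ and~$\Delta_Z\tau_j=1-(m+1)\tau_j$. Hence~$-2\Delta_Z\mu=(m+1)(2\mu-m)$, and the first identity follows.

In the unitary coordinates~$y_j=\mrm{e}^{t_j/2}x_j$, the field~$\xi$ is induced by the matrix~$M$ whose only non-zero entries are~$M_{j,j-1}=\mrm{e}^{(t_j-t_{j-1})/2}$. At a unit vector~$y$ we have~$\abs{\xi}^2=\abs{My}^2-\abs{\langle My,y\rangle}^2$. As~$M$ is traceless, the average of this over the unit sphere is
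\[
\frac{\mrm{Tr}(M^*M)}{m+1}-\frac{\mrm{Tr}(M^*M)}{(m+1)(m+2)}=\frac{\mrm{Tr}(M^*M)}{m+2}.\qedhere
\]
\end{proof}

\end{document}
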